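\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, url, hyperref}

\title{$K_t$-intersecting subfamilies of hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\maketitle

\begin{abstract}
We prove that if $t$ is large, then in every hereditary family of graphs, each largest $K_t$-intersecting subfamily consists of the members containing one fixed copy of $K_t$. For large $t$, this answers the question of Fang and Huang asking for a common generalization of Chv\'atal's conjecture and the Ellis--Filmus--Friedgut conjecture. The theorem follows from a general criterion for stars to be optimal under all decreasing weights, which also covers complete hypergraphs of every uniformity and gives cross-intersecting and stability versions. For every $t\ge 3$, we show that stars are optimal up to a factor depending only on $t$.
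\end{abstract}

\section{Introduction}
A family of sets is {\it intersecting} if no two of its members are disjoint, and {\it hereditary} if it is closed under taking subsets. No intersecting subfamily of a power set is larger than a star, the family of all sets through one element. Chv\'atal \cite{Chv74} conjectured in 1972 that this remains true inside every hereditary family, and Kleitman \cite{Kl79} proposed a stronger form that allows any decreasing weight on the sets. Both conjectures were recently proved by Chang, Liu, and Liu \cite{CLL26}; see Keevash \cite{K26} and Ellis, Filmus, and Friedgut \cite{EFF26} for strengthenings and a short proof. Stars stop being optimal once we ask for $k\ge 2$ common elements. Even in the power set, Katona's families \cite{K64} then have density $\frac12-o(1)$, far above $2^{-k}$.

Stars may become optimal again if the common elements must form a prescribed pattern. A family of graphs on $[n]$ is {\it $K_t$-intersecting} if any two of its members share a copy of $K_t$. Simonovits and S\'os conjectured that for $t=3$ such a family has density at most $\frac18$. Chung, Graham, Frankl, and Shearer \cite{CGFS86} obtained $\frac14$. Ellis, Filmus, and Friedgut \cite{EFF12} proved the conjecture and predicted the bound $2^{-\binom t2}$ for all $t$. Their prediction was verified by Berger and Zhao \cite{BZ23} for $t=4$, by Mani and Zhang \cite{MZ25} for $t=5$, and by Fang and Huang \cite{FH26} for all large $t$. Fang and Huang then asked whether the two lines of work can be united.

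\begin{question}[{\cite[Question 7.3]{FH26}}]\label{q_main}
Let $n\ge t\ge 3$ and let $\cG$ be a hereditary family of graphs on $[n]$. Is there always a copy of $K_t$ such that the members of $\cG$ containing it form a largest $K_t$-intersecting subfamily of $\cG$?
\end{question}

Neither of the existing approaches applies directly. The Fourier certificates of \cite{EFF12,BZ23,MZ25,FH26} rely on the group structure of the full power set. The spectral proofs of Chv\'atal's conjecture produce one popular element, whereas we need $\binom t2$ edges that are jointly popular and form a clique. To our knowledge, Question \ref{q_main} was not settled for any $t \ge 3$. We answer it for all large $t$ and determine the extremal families.

\begin{theorem}\label{thm_main}
There is a constant $t_0$ such that the following holds for all $n\ge t\ge t_0$. If $\cG$ is a hereditary family of graphs on $[n]$ and $\cF\subseteq\cG$ is $K_t$-intersecting, then
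$$|\cF|\le \max_{B\cong K_t}|\{G\in\cG: B\subseteq G\}|.$$
Equality holds only if $\cF=\{G\in\cG: B\subseteq G\}$ for some copy $B$ of $K_t$.
\end{theorem}

The main theorem of \cite{FH26} is the case in which $\cG$ contains all graphs, and our proof does not use it. In fact we use only one property of cliques. Let $\cH$ be a non-empty family of $k$-subsets of a finite set $E$. Two families $\cF,\cF'\subseteq 2^E$ are {\it cross-$\cH$-intersecting} if $A\cap A'$ contains a member of $\cH$ for all $A\in\cF$ and $A'\in\cF'$. If this holds with $\cF'=\cF$, then $\cF$ is {\it $\cH$-intersecting}. The {\it star} of $B\in\cH$ is $\cS_B=\{A\subseteq E: B\subseteq A\}$. A {\it decreasing weight} is a function $w:2^E\to\mathbb{R}_{\ge0}$ with $w(A)\ge w(A')$ whenever $A\subseteq A'$. We write
$$w(\cF)=\sum_{A\in\cF}w(A),\qquad M(w)=\max_{B\in\cH}w(\cS_B).$$
Examples are the indicator function of a hereditary family, and any product measure with all marginals at most $\frac12$.

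Call a set {\it closed} if it is an intersection of one or more members of $\cH$. For a positive integer $D$, we say that $\cH$ is {\it $D$-rigid} if every chain $C_0\subsetneq C_1\subsetneq\dots\subsetneq C_\ell$ of closed sets with $C_\ell\in\cH$ satisfies
$$|C_\ell\setminus C_0|\ge D\ell.$$
In particular, $|B\setminus B'|\ge D$ for distinct $B,B'\in\cH$. For example, the copies of $K_t$ form a $\lfloor t/2\rfloor$-rigid family. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm_general}
There is an absolute constant $c_0$ with the following property. Let $k\ge2$, and let $\cH$ be a $D$-rigid family of $k$-sets with $D\ge c_0\log^2k$. If $\cF,\cF'$ are cross-$\cH$-intersecting and $w,w'$ are decreasing weights, then
$$w(\cF)\,w'(\cF')\le M(w)\,M(w').$$
Moreover, if $w(\cF)w'(\cF')\ge(1-\eta)M(w)M(w')>0$ with $0\le\eta<\frac12$, then some $B\in\cH$ satisfies
$$w(\cF\setminus\cS_B)\le\frac{5\eta}{k}M(w),\qquad w'(\cF'\setminus\cS_B)\le\frac{5\eta}{k}M(w').$$
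\end{theorem}

The hypothesis on $D$ is close to necessary: the theorem fails for some families with $D=(1-o(1))\log_2k$, as we show in Section \ref{sec_concluding}.

\begin{corollary}\label{cor_examples}
There are constants $t_0$ and $c>0$ such that the conclusions of Theorem \ref{thm_general} hold when $\cH$ is any of the following.\\
(1) The copies of the complete $r$-graph $K_t^r$ in $K_n^r$, where $n\ge t\ge t_0$ and $2\le r<t$.\\
(2) The copies of $K_{s,t}$ in $K_n$, where $t_0\le s\le t\le \exp(c\sqrt s)$ and $n\ge s+t$.\\
(3) A family of $k$-sets, $k\ge t_0$, any two of which share at most $ck/\log^2k$ elements.
\end{corollary}

Part (1) contains, as its unweighted case, the hypergraph statement asked for in \cite[Question 7.2]{FH26}. In part (2) some upper bound on $t$ is needed, since Balogh and Linz \cite{BL24} showed that stars are not optimal when $t$ is large in terms of $s$.

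We do not settle Question \ref{q_main} for $3\le t<t_0$. In that range we obtain the bound up to a constant factor.

\begin{theorem}\label{thm_constant}
For every graph $\Gamma$ of minimum degree at least $2$, there is a constant $C_\Gamma$ with the following property. If $\cH$ is the family of copies of $\Gamma$ in $K_n$, then $w(\cF)\le C_\Gamma M(w)$ for every $\cH$-intersecting family $\cF$ and every decreasing weight $w$.
\end{theorem}

Our main tool is a coordinate-by-coordinate coupling of the kind introduced by Marton \cite{M96}; see \cite{EMM20} for an algorithmic version. Gillott \cite{G26} brought such adaptive procedures to intersection problems. Kupavskii, Noskov, Sokolov, and Terekhov \cite{KNST26} refined his procedure, using relative changes of conditional density and a supermartingale, to show that stars are optimal up to a constant factor for arithmetic progressions in the full power set. Our process is a close relative of theirs. The new points are that a single coupling controls all decreasing weights at once, and that the constant factor can be removed for rigid families.

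Section \ref{sec_reduction} introduces the coupling and reduces Theorem \ref{thm_general} to three estimates about the uniform measure, collected in Theorem \ref{thm_key}. Section \ref{sec_counting} contains the counting lemmas for rigid families. Two of the three estimates are proved in Section \ref{sec_moments}, and the remaining one in Section \ref{sec_dense}. In Section \ref{sec_examples} we deduce Corollary \ref{cor_examples} and Theorem \ref{thm_main}. Section \ref{sec_constant} proves Theorem \ref{thm_constant}, and we close with some remarks and open problems.

\section{The coupling reduction}\label{sec_reduction}
Identify $E$ with $[m]$, let $\mu$ be the uniform probability measure on $2^E$, and write $Z_{<i}=Z\cap[i-1]$. We use the Harris--Kleitman inequality \cite{H60,Kl66}: an increasing function and a decreasing function on a discrete cube have non-positive covariance under the uniform measure.

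Fix a non-empty family $\cU\subseteq2^E$, not necessarily increasing. For $Z\subseteq E$ and $i\in E$, define $b_i(Z)\in[-1,1]$ so that, among the members $A\in\cU$ with $A_{<i}=Z_{<i}$, the proportion containing $i$ is $(1+b_i(Z))/2$. If there is no such member, put $b_i(Z)=0$. With $b^+=\max\{b,0\}$, set
$$p_i(Z)=\frac{2b_i(Z)^+}{1+b_i(Z)^+}\in[0,1].$$
Both $b_i(Z)$ and $p_i(Z)$ depend only on $Z_{<i}$.

The {\it forcing process for $\cU$} takes a uniformly random set $X\subseteq E$ and builds two sets $Y$ and $J$. It tries to make $Y$ the complement of $X$, and intervenes just often enough to keep $Y$ uniform on $\cU$. For $i=1,\dots,m$ in turn, let $b=b_i(Y)$ and toss a coin, independent of $X$, that shows heads with probability $|b|$.
\begin{itemize}
\item If it shows heads and $b>0$, put $i$ in both $Y$ and $J$.
\item If it shows heads and $b<0$, put $i$ in neither set.
\item If it shows tails, leave $i$ out of $J$, and put $i$ in $Y$ if and only if $i\notin X$.
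\end{itemize}
We call $J$ the {\it forced set}.

\begin{lemma}\label{lem_process}
The forcing process has the following properties.\\
(1) $Y$ is uniform on $\cU$, and $X\cap Y\subseteq J\subseteq Y$.\\
(2) Given $Y$, the events $\{i\in J\}$ for $i\in Y$ are independent and have probabilities $p_i(Y)$.\\
(3) Given $Y$, $J$ and $X\setminus J$, the set $X\cap J$ is a uniformly random subset of $J$.
\end{lemma}
\begin{proof}
Given the earlier steps, $i$ enters $Y$ with probability $(1+b_i(Y))/2$, so $Y$ is uniform on $\cU$. The inclusions are clear. Given the earlier steps, $i$ enters $J$ with probability $b_i(Y)^+$. Hence for fixed $Y$, the probability of the pair $(Y,J)$ is a product over $i$ in which the $i$-th factor depends only on whether $i\in J$. Normalizing these factors gives (2). Finally, (3) holds because the process never inspects $X$ on $J$.
\end{proof}

The next theorem is the only place where the coupling meets the weight $w$. The first half of its proof follows the pattern of Gladkov's decision tree version of the Harris--Kleitman inequality \cite{Gl24}.

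\begin{theorem}\label{thm_transfer}
Let $\cH_0$ be a family of $k$-sets. Let $\cF$ be an increasing family and $\cU$ a non-empty family such that $\cF,\cU$ are cross-$\cH_0$-intersecting. Run the forcing process for $\cU$, and put
$$\lambda_B=2^k\,\PP[X\in\cF,\ B\subseteq X\cap J].$$
Then $\lambda_B\le\PP[B\subseteq J]$, and every decreasing weight $w$ satisfies
$$w(\cF)\le\sum_{B\in\cH_0}\lambda_B\,w(\cS_B).$$
\end{theorem}
\begin{proof}
The bound on $\lambda_B$ follows from Lemma \ref{lem_process}(3). Let $f$ be the indicator function of $\cF$. For $A\subseteq E$ and $0\le i\le m$, let $A^{(i)}$ be the random set that agrees with $X$ on $[i]\setminus J$ and with $A$ elsewhere. Define
$$\Phi_i=\E\sum_{A\subseteq E}w(A)f(A^{(i)}).$$
Then $\Phi_0=w(\cF)$, and we claim that $\Phi_{i-1}\le\Phi_i$.

Condition on $X_{<i}$ and on the coin tosses of the first $i$ steps. This determines $J\cap[i]$, while the event $\{i\in X\}$ still has probability $\frac12$. If $i\in J$, then $A^{(i)}=A^{(i-1)}$ for all $A$. Otherwise, pair each set $A\not\ni i$ with $A\cup\{i\}$. Let $w_0\ge w_1$ be their weights, and let $f_0\le f_1$ be the values of $f$ at $A^{(i-1)}$ and $A^{(i-1)}\cup\{i\}$. The conditional contribution of the pair changes from $w_0f_0+w_1f_1$ to $\frac12(w_0+w_1)(f_0+f_1)$. The difference is $\frac12(w_0-w_1)(f_1-f_0)\ge0$, which proves the claim.

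Now condition on $Y$, $J$ and $X\setminus J$, and consider the increasing function
$$g(A)=f(A^{(m)})=f\big((X\setminus J)\cup(A\cap J)\big).$$
By Lemma \ref{lem_process}(1), $A^{(m)}\cap Y=A\cap J$. Since $Y\in\cU$, it follows that $A\cap J$ contains a member of $\cH_0$ whenever $g(A)=1$. Applying the Harris--Kleitman inequality in each cube $\cS_B$ gives
$$\sum_Aw(A)g(A)\le\sum_{\substack{B\in\cH_0\\ B\subseteq J}}\ \sum_{A\in\cS_B}w(A)g(A)\le\sum_{\substack{B\in\cH_0\\ B\subseteq J}}w(\cS_B)\cdot\frac1{|\cS_B|}\sum_{A\in\cS_B}g(A).$$
By Lemma \ref{lem_process}(3), the last average is $2^k$ times the conditional probability that $X\in\cF$ and $B\subseteq X$. Taking expectations gives $\Phi_m\le\sum_B\lambda_Bw(\cS_B)$.
\end{proof}

It remains to bound $\sum_B\lambda_B$, and this no longer involves $w$. Let $N(Z)$ denote the number of members of $\cH$ contained in $Z$. The following three estimates are proved in Sections \ref{sec_counting}--\ref{sec_dense}.

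\begin{theorem}\label{thm_key}
Let $c_0$ and $k$ be sufficiently large, and let $\cH$ be a $D$-rigid family of $k$-sets with $c_0\log^2k\le D\le k$.\\
(1) The forcing process for any non-empty family $\cU$ satisfies
$$2^k\,\E\big[N(X\cap J)^2\big]\le2\max\big\{1,(2^k\mu(\cU))^{-1/6}\big\}.$$
(2) If $\cF,\cF'$ are cross-$\cH$-intersecting and both have measure at least $2^{-k-11}$, then there is $B_0\in\cH$ such that $\cF\cap\cS_{B_0}$ and $\cF'\cap\cS_{B_0}$ both have measure at least $2^{-k-25}$.\\
(3) If $B_0\in\cH$, $\cU\subseteq\cS_{B_0}$ and $\mu(\cU)=\alpha2^{-k}$ with $\alpha\ge2^{-25}$, then the forcing process for $\cU$ satisfies
$$\sum_{B\in\cH\setminus\{B_0\}}\PP[B\subseteq J]\le\frac{2(1-\alpha)}{k}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_general}]
We may assume that $\cF$ and $\cF'$ are non-empty, and we may replace them by their upward closures. If $|\cH|=1$, both lie in the unique star and we are done. Otherwise $c_0\log^2k\le D\le k$, so taking $c_0$ large makes $k$ as large as we wish. Put $u=2^k\mu(\cF)$, $u'=2^k\mu(\cF')$ and $v=\min\{u,u'\}$.

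Suppose first that $v<2^{-11}$. Run the forcing process for $\cF'$. If $X\in\cF$, then $N(X\cap J)\ge1$, so Theorem \ref{thm_key}(1) gives $u\le2v^{-1/6}$. By Theorem \ref{thm_transfer} and the Cauchy--Schwarz inequality,
$$w(\cF)\le M(w)\cdot2^k\,\E\big[1_{\{X\in\cF\}}N(X\cap J)\big]\le M(w)\big(u\cdot2v^{-1/6}\big)^{1/2}.$$
The same bounds hold with the roles of the families exchanged. In particular $uu'\le2v^{5/6}$, and therefore
$$w(\cF)w'(\cF')\le\sqrt8\,v^{1/4}M(w)M(w')\le\tfrac12M(w)M(w').$$
This proves the inequality, and the stability statement is vacuous in this case.

Suppose now that $v\ge2^{-11}$. Take $B_0$ from Theorem \ref{thm_key}(2), and put $\alpha=2^k\mu(\cF\cap\cS_{B_0})$ and $\alpha'=2^k\mu(\cF'\cap\cS_{B_0})$. The Harris--Kleitman inequality gives $w(\cF\cap\cS_{B_0})\le\alpha M(w)$. The upward closure of $\cF\setminus\cS_{B_0}$ and the family $\cU=\cF'\cap\cS_{B_0}$ are cross-$\cH_0$-intersecting for $\cH_0=\cH\setminus\{B_0\}$. Hence Theorems \ref{thm_transfer} and \ref{thm_key}(3) give
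\begin{equation}\label{eq_tail}
w(\cF\setminus\cS_{B_0})\le\frac{2(1-\alpha')}{k}M(w).
\end{equation}
The symmetric statements hold for $\cF'$. Writing $\beta=1-(\alpha+\alpha')/2\in[0,1]$ and using the AM--GM inequality, we obtain
\begin{align*}
w(\cF)w'(\cF')&\le\Big(\alpha+\frac{2(1-\alpha')}{k}\Big)\Big(\alpha'+\frac{2(1-\alpha)}{k}\Big)M(w)M(w')\\
&\le\Big(1-\Big(1-\frac2k\Big)\beta\Big)^2M(w)M(w')\le M(w)M(w').
\end{align*}
If the left hand side is at least $(1-\eta)M(w)M(w')>0$, then $\beta\le\eta k/(k-2)$. Since $1-\alpha'\le2\beta$, the coefficient in \eqref{eq_tail} is at most $4\eta/(k-2)\le5\eta/k$. The same argument applies to $\cF'$.
\end{proof}

\section{Counting members of a rigid family}\label{sec_counting}
Throughout Sections \ref{sec_counting}--\ref{sec_dense}, $\cH$ is as in Theorem \ref{thm_key}, and we set
$$a=\lceil20\log k\rceil,\qquad R=400a.$$
Since $c_0$ is large, we have
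\begin{equation}\label{eq_D}
D\ge64a\log k,\qquad D\ge4R\log_2(4k).
\end{equation}
If $Z$ lies in some member of $\cH$, let $\cl(Z)$ be the smallest closed set containing $Z$. The first lemma adapts the random contraction argument for counting small cuts in a graph \cite{KS96}.

\begin{lemma}\label{lem_closed}
For $B_0\in\cH$ and $j\ge1$, there are at most $k^{5j/D}$ closed sets $C\subseteq B_0$ with $|B_0\setminus C|=j$.
\end{lemma}
\begin{proof}
For a closed set $Z\subseteq B_0$, let $h(Z)$ be the largest number of strict inclusions in a chain of closed sets from $Z$ to $B_0$. Rigidity gives $|B_0\setminus Z|\ge Dh(Z)$. Start with $Z=\cl(\emptyset)$. While $|B_0\setminus Z|>2j$, choose $i\in B_0\setminus Z$ uniformly at random and replace $Z$ by $\cl(Z\cup\{i\})$. Every step decreases $h(Z)$. Let $Z^*$ be the final set.

Fix $C$ as in the statement, and note that $\cl(\emptyset)\subseteq C$. A step taken from $Z\subseteq C$ stays inside $C$ with probability
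$$1-\frac{j}{|B_0\setminus Z|}\ge\exp\Big(-\frac{2j}{|B_0\setminus Z|}\Big)\ge\exp\Big(-\frac{2j}{Dh(Z)}\Big).$$
By induction on $h(Z)$, the process started from $Z\subseteq C$ ends inside $C$ with probability at least $\exp(-\frac{2j}{D}\sum_{h=1}^{h(Z)}\frac1h)$. As $h(Z)\le k$, we get $\PP[Z^*\subseteq C]\ge(3k)^{-2j/D}$.

On the other hand, $h(Z^*)\le2j/D$. So every closed set between $Z^*$ and $B_0$ is the closure of $Z^*$ together with at most $2j/D$ elements of $B_0$, and there are at most $(k+1)^{2j/D}$ such sets. The number of choices for $C$ is therefore at most $(3k(k+1))^{2j/D}\le k^{5j/D}$.
\end{proof}

For $p\in[0,1]^E$ and $Z\subseteq E$, write
$$p^Z=\prod_{i\in Z}p_i,\qquad\sigma=\sum_{i\in E}p_i^a,\qquad\sigma_Z=\sum_{i\notin Z}p_i^a.$$
One should think of $\sigma$ as the number of coordinates at which $p_i$ is close to $1$.

\begin{lemma}\label{lem_relative}
For every $p\in[0,1]^E$ and $B_0\in\cH$,
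$$\sum_{B\in\cH\setminus\{B_0\}}\big(p^{B\setminus B_0}\big)^{1/4}\le\frac1k\left(\exp\Big(\frac{\sigma_{B_0}}{4a}\Big)-1\right).$$
\end{lemma}
\begin{proof}
Put $z=\sigma_{B_0}/(8a)$. Fix $B\ne B_0$ and let $j=|B\setminus B_0|$, so that $D\le j\le k$. We bound $p^{B\setminus B_0}$ in two ways. First, $a\log p_i\le p_i^a-1$ gives
\begin{equation}\label{eq_first}
\big(p^{B\setminus B_0}\big)^{1/8}\le\exp\Big(z-\frac{j}{8a}\Big).
\end{equation}

Second, let $C_0=B\cap B_0$. As long as $C_{s-1}\ne B$, choose $g_s\in B\setminus C_{s-1}$ with $p_{g_s}$ largest, and put $C_s=\cl(C_{s-1}\cup\{g_s\})$. This ends with $C_\ell=B$, where $1\le\ell\le j/D$. By rigidity, $B\setminus C_{s-1}$ has at least $D(\ell-s+1)$ elements, and each of them satisfies $p_i\le p_{g_s}$. Sort the elements of $B\setminus B_0$ in increasing order of $p_i$, and cut the first $D\ell$ of them into blocks of size $D$. All values in block number $\ell-s+1$ are at most $p_{g_s}$. Since $D\ge8a$, we get
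\begin{equation}\label{eq_second}
\big(p^{B\setminus B_0}\big)^{1/8}\le\prod_{s=1}^\ell p_{g_s}^{D/8}\le\prod_{s=1}^\ell p_{g_s}^a.
\end{equation}

The set $B$ is determined by $C_0$ and $\{g_1,\dots,g_\ell\}\subseteq E\setminus B_0$. So for fixed $C_0$, the right hand side of \eqref{eq_second} sums to at most
$$\sum_{1\le\ell\le j/D}\frac{\sigma_{B_0}^\ell}{\ell!}\le(8a)^{j/D}(e^z-1).$$
Multiply by \eqref{eq_first} and sum over $C_0$ using Lemma \ref{lem_closed}. The sum in the statement is then at most
$$e^z(e^z-1)\sum_{j=D}^k\Big(8a\,k^5e^{-D/(8a)}\Big)^{j/D}.$$
By \eqref{eq_D} and $8a\le k$, each term of the last sum is at most $k^{-2}$. Since $e^z(e^z-1)\le e^{2z}-1$, the lemma follows.
\end{proof}

We now remove the reference set $B_0$. The point of the next lemma is that the first $k$ units of $\sigma$ cost nothing.

\begin{lemma}\label{lem_absolute}
Let $p\in[0,1]^E$ and $T=\{i:p_i\ge1-1/a\}$. Then each of the sums
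$$\sum_{B,B'\in\cH}p^{B\cup B'}\qquad\text{and}\qquad\sum_{B\in\cH}p^B\exp\Big(\frac{|T\triangle B|}{16a}\Big)$$
is at most $\exp\big((\sigma-k)/(2a)\big)$.
\end{lemma}
\begin{proof}
We may ignore the sets $B$ with $p^B=0$, and assume that some set remains. Put $\delta_B=-\log p^B$ and $z=(\sigma-k)/(4a)$. The inequality $p_i^a\ge1+a\log p_i$ gives
\begin{equation}\label{eq_sigma}
\sigma_B\le\sigma-k+a\delta_B.
\end{equation}
Together with Lemma \ref{lem_relative}, this shows that for every $B$,
\begin{equation}\label{eq_neighbours}
\sum_{B'\in\cH}\big(p^{B'\setminus B}\big)^{1/4}\le\exp\Big(\frac{\sigma_B}{4a}\Big)\le e^{z+\delta_B/4}.
\end{equation}
Choose $B_0$ with $\delta_{B_0}$ smallest. Applying \eqref{eq_neighbours} to $B_0$, we obtain
\begin{equation}\label{eq_half}
\sum_{B\in\cH}e^{-\delta_B/2}\le e^{-\delta_{B_0}/4}\sum_{B\in\cH}\big(p^{B\setminus B_0}\big)^{1/4}\le e^z.
\end{equation}

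By \eqref{eq_neighbours}, the first sum in the statement is at most $e^z\sum_Be^{-3\delta_B/4}$. For the second sum, note that $-\log p_i>1/a$ for $i\notin T$, and $p_i^a\ge\frac14$ for $i\in T$. Hence \eqref{eq_sigma} gives
$$|T\triangle B|\le a\delta_B+4\sigma_B\le4(\sigma-k)+5a\delta_B,$$
so the second sum is at most $e^z\sum_Be^{-11\delta_B/16}$. By \eqref{eq_half}, both bounds are at most $e^{2z}$.
\end{proof}

\section{Estimating the forced set}\label{sec_moments}
We will apply Section \ref{sec_counting} to the random vector $p=(p_i(Y))_{i\in E}$ of a forcing process. By Lemma \ref{lem_process}(2),
\begin{equation}\label{eq_product}
\PP[Z\subseteq J\mid Y]\le p^Z\qquad\text{for every }Z\subseteq E.
\end{equation}
A coordinate with $p_i$ close to $1$ usually almost doubles the conditional density of $\cU$. We therefore expect $\sigma$ to be at most about $\log_2(1/\mu(\cU))$, and it is essential to prove this without losing a constant factor.

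For $0<\theta<1$, call a function $\psi:[0,1]\to\mathbb{R}$ {\it $\theta$-admissible} if
$$\frac{(1+b)^{1-\theta}+(1-b)^{1-\theta}}2\le\exp\left(-\psi\Big(\frac{2b^+}{1+b^+}\Big)\right)\qquad\text{for all }b\in[-1,1].$$

\begin{lemma}\label{lem_martingale}
If $\psi$ is $\theta$-admissible, then the forcing process for any non-empty family $\cU$, on any finite ground set, satisfies
$$\E\exp\Big(\sum_i\psi(p_i)\Big)\le\mu(\cU)^{-\theta}.$$
\end{lemma}
\begin{proof}
Let $\xi_i=1$ if $i\in Y$ and $\xi_i=-1$ otherwise, and write $b_i=b_i(Y)$. Given $Y_{<i}$, the variable $\xi_i$ equals $\pm1$ with probability $(1\pm b_i)/2$. By admissibility, $(1+\xi_ib_i)^{-\theta}\exp(\psi(p_i))$ has conditional expectation at most $1$. So the product of these variables over all $i$ has expectation at most $1$. Since $Y$ is uniform on $\cU$, we always have $\prod_i(1+\xi_ib_i)=1/\mu(\cU)$, and the result follows.
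\end{proof}

The next lemma is elementary calculus, and we prove it in the appendix.

\begin{lemma}\label{lem_admissible}
(1) For $0<\theta\le\frac12$, the function $\psi(p)=\theta p^2/16$ is $\theta$-admissible.\\
(2) For large $k$, the function $\psi(p)=(1-\frac1k)(\log2)\,p^a/a$ is $\frac1a$-admissible.
\end{lemma}

\begin{lemma}\label{lem_moment}
The forcing process for any non-empty family $\cU$ satisfies
$$\E\exp\Big(\frac{\sigma-k}{2a}\Big)\le2\max\big\{1,(2^k\mu(\cU))^{-1/a}\big\}.$$
\end{lemma}
\begin{proof}
Put $\kappa=1-1/k$ and $\rho=1/(2\kappa\log2)<1$. Lemmas \ref{lem_martingale} and \ref{lem_admissible}(2) give $\E\,2^{\kappa\sigma/a}\le\mu(\cU)^{-1/a}$. By Jensen's inequality,
$$\E\exp\Big(\frac{\sigma}{2a}\Big)\le\mu(\cU)^{-\rho/a}=(2^k\mu(\cU))^{-\rho/a}\exp\Big(\frac{k}{2\kappa a}\Big).$$
It remains to note that $\frac{k}{2\kappa a}-\frac{k}{2a}=\frac{k}{2a(k-1)}\le\log2$.
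\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_key}(1) and (3)]
By Lemma \ref{lem_process}(3) and \eqref{eq_product},
$$2^k\,\E\big[N(X\cap J)^2\big]=\sum_{B,B'\in\cH}2^{k-|B\cup B'|}\,\PP[B\cup B'\subseteq J]\le\E\sum_{B,B'\in\cH}p^{B\cup B'}.$$
So (1) follows from Lemmas \ref{lem_absolute} and \ref{lem_moment}, since $a\ge6$.

For (3), observe that the numbers $p_i$ with $i\notin B_0$ are those of the forcing process for $\{A\setminus B_0:A\in\cU\}$ on the ground set $E\setminus B_0$. This family has measure $\alpha$. Since $\frac14\le(1-\frac1k)\log2$, Lemmas \ref{lem_martingale} and \ref{lem_admissible}(2) give $\E\exp(\sigma_{B_0}/(4a))\le\alpha^{-1/a}$. By \eqref{eq_product} and Lemma \ref{lem_relative},
$$\sum_{B\ne B_0}\PP[B\subseteq J]\le\E\sum_{B\ne B_0}p^{B\setminus B_0}\le\frac{\alpha^{-1/a}-1}{k}.$$
The convex function $\alpha^{-1/a}-1$ equals $1$ at $\alpha=2^{-a}$ and $0$ at $\alpha=1$. It is therefore at most $2(1-\alpha)$ on $[2^{-a},1]$, and this interval contains $[2^{-25},1]$.
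\end{proof}

\section{Finding a dense star}\label{sec_dense}
This section proves Theorem \ref{thm_key}(2). We will show that a positive proportion of the members of $\cF$ have a distinguished subset in $\cH$, called the core, which is almost predictable as the coordinates are revealed. If no core were popular, we could run the forcing process for a part of $\cF$ whose cores differ from those in a part of $\cF'$. The set $X$ would then have to contain two different almost predictable members of $\cH$, which is far too unlikely.

For a non-empty family $\cU$ and $Z\subseteq E$, let
$$T_\cU(Z)=\{i:p_i(Z)\ge1-1/a\},$$
where $p_i$ is defined with respect to $\cU$. We call $B\in\cH$ the {\it $\cU$-core} of $Z\in\cU$ if $B\subseteq Z$ and $|T_\cU(Z)\triangle B|\le R$. Distinct members of $\cH$ have symmetric difference of size at least $2D>2R$, so each $Z$ has at most one $\cU$-core.

\begin{lemma}\label{lem_core}
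Suppose that $\mu(\cU)\ge2^{-k-26}$. In the forcing process for $\cU$, the expected number of sets $B\in\cH$ with $B\subseteq J$ that are not the $\cU$-core of $Y$ is at most $2^{-28}$.
\end{lemma}
\begin{proof}
Such a set $B$ lies in $Y$, so it satisfies $|T_\cU(Y)\triangle B|>R=25\cdot16a$. By \eqref{eq_product} and Lemmas \ref{lem_absolute} and \ref{lem_moment}, the expected number is at most $e^{-25}\cdot2\cdot2^{26/a}\le4e^{-25}<2^{-28}$.
\end{proof}

Let $X$ be a uniformly random subset of $E$. A random set $T\subseteq E$ is {\it predictable} if, for each $i$, whether $i\in T$ is determined by $X_{<i}$ and auxiliary randomness independent of $X$. The set $T_\cU(X)$ is predictable, and so is $T_\cU(Y)$ in the forcing process.

\begin{lemma}\label{lem_two}
Let $T$ and $T'$ be predictable. The probability that $X$ contains distinct $B,B'\in\cH$ with $|T\triangle B|\le R$ and $|T'\triangle B'|\le R$ is at most $2^{-k-D/2}$.
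\end{lemma}
\begin{proof}
Put $L=k+D-2R$. Record whether each of the first $L$ elements of $T\cup T'$ lies in $X$, padding with fresh fair bits if there are fewer than $L$ elements. By predictability, this gives $L$ independent fair bits. On the event in question, $|T\cup T'|\ge|B\cup B'|-2R\ge L$, and at most $2R$ elements of $T\cup T'$ lie outside $X$. So its probability is at most
$$2^{-L}(L+1)^{2R}\le2^{-k-D}(4k)^{2R}\le2^{-k-D/2},$$
where we used $L+1\le2k$ and \eqref{eq_D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_key}(2)]
Let $\cF_0$ be the family of members of $\cF$ that have an $\cF$-core, and define $\cF_0'$ from $\cF'$ in the same way. Run the forcing process for $\cF$. If $X\in\cF'$, then $N(X\cap J)\ge1$. By Lemma \ref{lem_core} and the uniqueness of cores,
$$2^{-11}\le2^k\mu(\cF')\le2^k\,\E N(X\cap J)=\E N(J)\le\PP[Y\in\cF_0]+2^{-28}.$$
Thus $\mu(\cF_0)\ge2^{-12}\mu(\cF)\ge2^{-k-23}$, and likewise $\mu(\cF_0')\ge2^{-k-23}$.

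For $B\in\cH$, let $q_B$ be the proportion of members of $\cF_0$ whose $\cF$-core is $B$, and define $q_B'$ similarly. If $\min\{q_B,q_B'\}\ge\frac14$ for some $B$, then we can take $B_0=B$. Suppose not. Then $\sum_Bq_Bq_B'\le\frac14\sum_B(q_B+q'_B)=\frac12$, so a uniformly random partition $\cH=\cH_1\cup\cH_2$ satisfies
$$\E\Big[\sum_{B\in\cH_1}q_B\sum_{B'\in\cH_2}q'_{B'}\Big]=\frac14\Big(1-\sum_Bq_Bq_B'\Big)\ge\frac18.$$
Fix a partition for which both sums are at least $\frac18$. Let $\cU$ consist of the members of $\cF_0$ whose $\cF$-core is in $\cH_1$, and let $\cU'$ consist of the members of $\cF_0'$ whose $\cF'$-core is in $\cH_2$. Both have measure at least $2^{-k-26}$.

Now run the forcing process for $\cU$. If $X\in\cU'$, then $X\cap J$ contains some $B\in\cH$, and one of the following three cases occurs.

\smallskip\noindent
{\it Case 1: $B$ is not the $\cU$-core of $Y$.} By Lemmas \ref{lem_core} and \ref{lem_process}(3), such a set $B$ exists with probability at most $2^{-k-28}$.

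\smallskip\noindent
{\it Case 2: $B$ is the $\cU$-core of $Y$, but not its $\cF$-core.} Apply Lemma \ref{lem_two} to $T_\cU(X)$ and $T_\cF(X)$. It shows that the members of $\cU$ having a $\cU$-core different from their $\cF$-core form a family of measure at most $2^{-k-D/2}$. So $Y$ is such a member with probability at most $2^{26-D/2}$. Given $Y$ and $J$, the $\cU$-core of $Y$ lies in $X\cap J$ with probability at most $2^{-k}$. Hence this case has probability at most $2^{26-k-D/2}$.

\smallskip\noindent
{\it Case 3: $B$ is both the $\cU$-core and the $\cF$-core of $Y$.} Then $B\in\cH_1$, while the $\cF'$-core $B'$ of $X$ is in $\cH_2$. So $B\ne B'$, and both lie in $X$. By Lemma \ref{lem_two} applied to $T_\cU(Y)$ and $T_{\cF'}(X)$, this case has probability at most $2^{-k-D/2}$.

\smallskip
Adding the three bounds gives
$$2^{-26}\le2^k\mu(\cU')\le2^{-28}+(2^{26}+1)2^{-D/2},$$
which is false for large $k$. This contradiction completes the proof.
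\end{proof}

\section{Cliques and other rigid families}\label{sec_examples}

\begin{proof}[Proof of Corollary \ref{cor_examples}]
In each case, consider a chain $C_0\subsetneq\dots\subsetneq C_\ell=B$ of closed sets with $B\in\cH$ and $\ell\ge1$.

(1) Here $k=\binom tr\ge t$, and every closed set is either empty or the edge set of a complete $r$-graph. Hence $\ell\le t-r+1$ and $|C_0|\le\binom{t-\ell}{r}$. As $\ell$ runs from $0$ to $t-r+1$, the sequence $\binom{t-\ell}{r}$ is convex and decreases from $k$ to $0$. Therefore $|B\setminus C_0|\ge k\ell/(t-r+1)$, and $\cH$ is $\lfloor k/(t-r+1)\rfloor$-rigid. We also have $(t-r+1)^2\le2k$. This is clear for $r=t-1$, and otherwise it follows from $k\ge\binom t2$. So we may take $D=\lfloor\sqrt{k/2}\rfloor$, which exceeds $c_0\log^2k$ once $t$ is large.

(2) Let $B$ have sides $P,Q$, and let another copy $B'$ have sides $P',Q'$. Then $B\cap B'$ consists of the edges of $B$ inside $(P\cap P')\cup(Q\cap Q')$ and those inside $(P\cap Q')\cup(Q\cap P')$. Taking common refinements, every closed subset of $B$ consists of all edges of $B$ inside the parts of some partition of $P\cup Q$. Such a subset is determined by its connected components on $P\cup Q$, so $C_0$ has at least $\ell+1$ components. Since $K_{s,t}$ is $s$-edge-connected, $|B\setminus C_0|\ge(\ell+1)s/2$. We may take $D=\lfloor s/2\rfloor$, which exceeds $c_0\log^2(st)$ if $c$ is small.

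(3) Suppose that distinct members share at most $h$ elements. Then $|C_{\ell-1}|\le h$, so $\ell\le h+1$ and $|B\setminus C_0|\ge k-h$. We may take $D=\lfloor(k-h)/(h+1)\rfloor$, which exceeds $c_0\log^2k$ if $h\le ck/\log^2k$ with $c$ small and $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Corollary \ref{cor_examples}(1) with $r=2$, $\cF'=\cF$ and $w'=w=1_\cG$. This gives $|\cF|\le M(w)$. If $|\cF|=M(w)>0$, the case $\eta=0$ shows that $\cF\subseteq\cG\cap\cS_B$ for some $B$, and comparing sizes gives $\cF=\cG\cap\cS_B$. If $M(w)=0$, then $\cF$ and all the families $\cG\cap\cS_B$ are empty.
\end{proof}

\section{A constant-factor bound for every $t\ge3$}\label{sec_constant}
Here we replace rigidity by a generalized H\"older inequality (see \cite{Fi92,F04}). Applied to the fractional edge cover that gives every edge weight $\frac12$, it says the following. If $\Gamma'$ is a graph of minimum degree at least $2$ and $p$ is a non-negative function on $E(K_n)$, then
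\begin{equation}\label{eq_holder}
\sum_{Z\subseteq K_n:\ Z\cong\Gamma'}p^Z\le\Big(2\sum_{i\in E(K_n)}p_i^2\Big)^{e(\Gamma')/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_constant}]
Let $k=e(\Gamma)$. All implicit constants depend only on $\Gamma$. We may assume that $\cF$ is non-empty and increasing. Run the forcing process for $\cF$, and put $S=\sum_ip_i^2$. Lemmas \ref{lem_martingale} and \ref{lem_admissible}(1) with $\theta=\frac12$ give $\E\,e^{S/32}\le\mu(\cF)^{-1/2}$. Hence $\E\,e^{S/64}\le\mu(\cF)^{-1/4}$.

A union of two copies of $\Gamma$ has minimum degree at least $2$ and at most $2k$ edges. There are $O(1)$ such graphs up to isomorphism, and each can be written as such a union in $O(1)$ ways. By \eqref{eq_product} and \eqref{eq_holder},
$$\E\big[N(J)^2\mid Y\big]=O\big((1+S)^k\big)=O\big(e^{S/64}\big).$$
Theorem \ref{thm_transfer} and the Cauchy--Schwarz inequality now give
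$$w(\cF)\le2^k\mu(\cF)^{1/2}\big(\E N(J)^2\big)^{1/2}M(w)=O\big(\mu(\cF)^{3/8}\big)M(w).$$
Since $\mu(\cF)\le1$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec_concluding}
The coefficients produced in the proof of Theorem \ref{thm_general} do not depend on the weights. Taking $\cF'=\cF$, we therefore obtain the analogue of Kleitman's conjecture for rigid families. Under the hypotheses of Theorem \ref{thm_general}, each $\cH$-intersecting family $\cF$ has a single probability distribution $(\lambda_B)$ on $\cH$ such that $w(\cF)\le\sum_B\lambda_Bw(\cS_B)$ for all decreasing weights $w$.

Some lower bound on $D$ in terms of $k$ is needed, even when $w$ is constant. Let $h=2^D$, let $E$ consist of $h+2$ disjoint blocks of size $D$, and let $\cH$ consist of all unions of $h$ blocks. Then $\cH$ is $D$-rigid and $k=D2^D$. The sets containing at least $h+1$ blocks form an $\cH$-intersecting family of measure $(1+2^{-D}-4^{-D})2^{-k}$, which is larger than that of a star. Only a factor of $\log k$ separates this example from our theorem.

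\begin{question}
Does Theorem \ref{thm_general} remain true under the assumption $D\ge c_0\log k$?
\end{question}

The value of $t_0$ given by our proof is very large, and we have not tried to reduce it. For small $t$, the proof of Theorem \ref{thm_constant} shows that a counterexample to Question \ref{q_main} must have an upward closure whose density is bounded below in terms of $t$ alone. Our estimates are too weak to treat these dense families exactly, and the case $t=3$ seems the most interesting.

Finally, arithmetic progressions are not covered by Theorem \ref{thm_general}, because two progressions can differ in a single element. Theorem \ref{thm_transfer} still applies to them, which suggests the following problem.

\begin{question}
Let $k$ be large, and let $\cH$ be the family of $k$-term arithmetic progressions in $[n]$. Does every hereditary family of subsets of $[n]$ have a largest $\cH$-intersecting subfamily that lies in a star?
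\end{question}

\appendix

\section{Proof of Lemma \ref{lem_admissible}}
\begin{proof}
Write $\varphi=\frac12\big((1+b)^{1-\theta}+(1-b)^{1-\theta}\big)$ and $p=2b^+/(1+b^+)$, so that $p\le2|b|$.

(1) In the power series of $\varphi$ in $b$, the odd terms vanish and all non-constant even terms have negative coefficients. Hence for $\theta\le\frac12$,
$$\varphi\le1-\frac{\theta(1-\theta)}2b^2\le1-\frac{\theta p^2}{16}\le\exp\Big(-\frac{\theta p^2}{16}\Big).$$

(2) Let $\theta=1/a$. If $p^{a-2}\le\frac1{16}$, then $p^a\le p^2/16$ and the claim follows from (1). So assume that $p^{a-2}>\frac1{16}$, and put $r=1-p$. Then $b>0$ and $(a-2)r<\log16$. As $a$ is large, this gives
$$ar\le3,\qquad p^a>\frac{p^2}{16}\ge\frac1{32}.$$
Let $u=(1-b)/2$, which is at most $(1-b)/(1+b)=r$. Then
$$\varphi=2^{-\theta}\big((1-u)^{1-\theta}+u^{1-\theta}\big).$$
Bernoulli's inequality gives $(1-u)^{1-\theta}\le1-(1-\theta)u$, and the weighted AM--GM inequality gives
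$$u^{1-\theta}=(1.1u)^{1-\theta}\big(1.1^{1-a}\big)^\theta\le1.1(1-\theta)u+\theta\cdot1.1^{1-a}.$$
Consequently,
$$\log\varphi\le-\theta\log2+0.1r+\theta\cdot1.1^{1-a}.$$
Since $ar\le3$, concavity gives $1-p^a\ge1-e^{-ar}\ge0.3ar$. Therefore $0.1r\le\theta(\log2)(1-p^a)$. Since $a\ge20\log k$, for large $k$ we also have $1.1^{1-a}\le1.1k^{-1.9}\le(\log2)\,p^a/k$. Substituting these two bounds yields
$$\log\varphi\le-\theta(\log2)\Big(1-\frac1k\Big)p^a,$$
as required.
\end{proof}

\end{document}
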